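\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\sz}[1]{\langle #1\rangle}

\title{Perfect Simulation of the Steady State of Stochastic Differential Equations Driven by Fractional Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y$ solve $dY=b(Y)\,dt+\sigma(Y)\,dB$ in $\R^d$, where $B$ is a fractional Brownian motion with Hurst index $H$, the drift is dissipative at infinity, and $\sigma$ is uniformly nondegenerate. Suppose that $H>1/2$, or that $\sigma$ is constant and $H\in(0,1)$ is arbitrary. We give an algorithm that returns an exact sample from the steady-state distribution of $Y$ in a number of operations with finite mean. It needs no contraction, monotonicity or gradient structure. The same algorithm samples $Y(T)$ exactly at an expected cost that is bounded uniformly in $T$, and its output can be continued to an $\epsilon$-strong simulation of the stationary path. There are two main constructions. A decomposition of the noise creates regeneration times that can be recognized in finite time, in spite of the long memory. A randomized Euler scheme gives nonnegative unbiased estimators of conditional transition densities at finite expected cost.
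\end{abstract}

\section{Introduction}

A fractional Brownian motion (fBM) with Hurst index $H\in(0,1)$ is a centered Gaussian process with $B(0)=0$ and $\E(B(t)-B(s))^2=|t-s|^{2H}$. We let $B$ be indexed by $\R$ and have $d$ independent coordinates, and we study
\begin{equation}\label{sde}
dY(t)=b(Y(t))\,dt+\sigma(Y(t))\,dB(t),\qquad Y(0)=x_0\in\R^d .
\end{equation}
Chen, Dong and Ni \cite{CDN} showed how to simulate $B$, and for $H>1/2$ also $Y$, with an error that is at most $\epsilon$ almost surely. Their method works on a bounded time interval fixed in advance. Many questions about such models concern the long run. If $b$ points inward at infinity and $\sigma$ is nondegenerate, the law of $Y(t)$ converges to a steady-state distribution $\pi$. For $H\ne1/2$ there is in general no formula and no Fokker--Planck equation for $\pi$. Existing methods run a discretization for a long time, so they are biased by both the mesh and the horizon.

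In this paper we remove both biases. We construct a random vector $X_\infty$, computed in finitely many operations, such that
\[
X_\infty\sim\pi\qquad\text{and}\qquad \E[\text{cost of }X_\infty]<\infty .
\]
This holds for multiplicative noise when $H>1/2$, which is the range of \cite{CDN}, and for additive noise when $H\in(0,1)$. The drift may have many wells and need not be a gradient. For every $\epsilon>0$ the algorithm can go on to produce a path $\hat Y_\epsilon$ with
\[
\sup_{0\le t\le 1}|Y(t)-\hat Y_\epsilon(t)|\le\epsilon\quad\text{almost surely},
\]
where $Y$ is now the stationary solution and $Y(0)=X_\infty$. We know of no earlier exact sampler for $\pi$ in the nonlinear case with $H\neq1/2$, even with infinite expected cost.

Two difficulties have to be overcome. The first is memory. If two solutions are brought together by changing their noises, the conditional laws of the future noises differ, and the solutions tend to separate again. In the couplings of \cite{Hai,FP,DPT}, success is therefore an event that involves the whole infinite future. The second difficulty is cost. An acceptance test based on certified approximations needs accuracy $\epsilon$ with probability of order $\epsilon$. The Euler scheme reaches that accuracy at cost $\epsilon^{-1/(2\alpha-1)}$, where $\alpha<H$, so the mean cost of one test is infinite.

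We write $w(I)$ for the increment of a path $w$ over an interval $I$, $\|w\|_\alpha$ for its $\alpha$-H\"older seminorm, and $[n]=\{1,\dots,n\}$. \emph{Block $n$} is the interval $[-n,1-n]$, and $\|w\|_{\alpha,n}$ is the seminorm on that block. The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on $H$, $d$, the bounds in Assumption \ref{A} and parameters already chosen, and they can be computed from the proofs.

Section \ref{sec:idea} states the main theorem and outlines the method. Section \ref{sec:ramp} decomposes the noise, and Section \ref{sec:euler} develops the randomized Euler scheme. Section \ref{sec:alg} gives the algorithm, proves it correct and bounds its cost. Section \ref{sec:path} treats the stationary path. Technical estimates are proved in the Appendix.

\subsection{Literature review}

\emph{Exact and $\epsilon$-strong simulation.} Exact sampling of diffusions goes back to \cite{BR}, and $\epsilon$-strong simulation was developed in \cite{BPR,BCD,CDN}. Blanchet and Zhang \cite{BZ} gave an exact sampler for general multidimensional It\^o diffusions, with infinite expected running time. Blanchet, Jin and Liu \cite{BJL} recently obtained finite expected cost for such diffusions and their bridges. These exact samplers concern Brownian noise and finite horizons.

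\emph{The steady state of fractional equations.} Hairer \cite{Hai} proved existence, uniqueness and convergence for additive noise. Multiplicative noise is treated in \cite{HO,FP,DPT}. The general rates in these papers are at best $t^{-1/8+\epsilon}$. Faster rates under contraction-type hypotheses are given in \cite{PR,LS}. Approximation of the stationary solution by Euler occupation measures is studied in \cite{CPT}.

\emph{Perfect sampling.} We use coupling from the past \cite{PW} in its dominated form \cite{KM}, with the splitting coupler of \cite{MG}. The infinite past is controlled by record-breakers, as in \cite{BS,BC,CDN}. Perfect sampling for chains with long memory appears in \cite{CFF}, and Markov chains in random environments are studied in \cite{LR}. Our decomposition turns \eqref{sde} into such a chain.

\emph{Tools.} We use the wavelet series of \cite{MST} and the duality between the indices $H$ and $1-H$ (see \cite{Mol}). The randomized Euler scheme combines the sewing argument of \cite{Dav,FPM} with mixed differences, as in anchored decompositions \cite{KSWW}, and with the debiasing idea of \cite{RG}. Trading smoothness for a lighter tail of the running time is familiar from Bernoulli factories \cite{NP}.

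\section{Basic idea}\label{sec:idea}

\begin{assumption}\label{A}
The maps $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d}$ are smooth, and their derivatives of every positive order are bounded. There are constants such that
\[
\|\sigma(y)\|\le\Lambda,\qquad \|\sigma(y)^{-1}\|\le\Lambda,\qquad \langle y,b(y)\rangle\le C_0-c_0|y|^2\qquad(y\in\R^d),
\]
with $c_0>0$. Either $H>1/2$, or $\sigma$ is constant.
\end{assumption}

The conditions on the coefficients are those of \cite{DPT}. For $H>1/2$, the integral in \eqref{sde} is a Young integral. The algorithm is given $\Lambda$, $C_0$, $c_0$ and bounds on finitely many derivatives.

Each of the following counts as one operation: an arithmetic operation, comparison or rounding of real numbers; a uniform draw; a memory access; and an evaluation of $b$, $\sigma$ or a fixed special function. The special functions are $\exp$, $\log$, the normal distribution function and its inverse, and the two wavelet functions of Section \ref{sec:ramp}. No infinite series or solution of a differential equation is assumed to be available exactly.

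\begin{theorem}\label{main}
Let Assumption \ref{A} hold.
\begin{itemize}
\item[(a)] There is a shift-invariant law $\Pi$ on $C([0,\infty),\R^d)$ such that, for every $x_0$, the law of $Y(t+\cdot)$ converges to $\Pi$ in total variation as $t\to\infty$. We write $\pi$ for its one-time marginal.
\item[(b)] For $T=\infty$, Algorithm \ref{alg:main} returns an exact sample from $\pi$ at finite expected cost.
\item[(c)] For $T\in\{1,2,\dots\}$, it returns an exact sample of $Y(T)$ at expected cost at most $C(1+|x_0|)^C$, where $C$ does not depend on $T$.
\end{itemize}
\end{theorem}

Part (a) identifies the target of the algorithm. Where the convergence theorems of \cite{Hai,FP,DPT} apply, $\Pi$ is the law of the stationary solution constructed there.

The method has three parts. First, we write $B$ as an \emph{environment} plus independent bounded multiples of \emph{ramps}. A ramp rises linearly on one short interval and is constant elsewhere. Given the environment, resampling a ramp does not change any later increment of the noise. Solutions that have been brought together can therefore stay together.

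Second, the ramp on a short time step gives the next state a conditional density. We estimate this density without bias by refining the Euler scheme at a few randomly chosen places. Acceptance--rejection then produces the next state exactly, so no numerical error passes from one step to the next.

Third, at a sparse sequence of past times we use larger ramps to steer all relevant states to one point. We search backward for the first time at which this succeeds, and then run forward to time $0$.

Fix $\alpha\in(0,H)$, with $\alpha>1/2$ unless $\sigma$ is constant. Put
\[
\theta=\begin{cases}\alpha,&\sigma\text{ constant},\\ 2\alpha-1,&\text{otherwise},\end{cases}
\qquad \lambda=\frac\theta2,\qquad q=\Bigl\lceil \frac{10}{\lambda}\Bigr\rceil,\qquad M=q+1,
\]
and fix $\beta\in(0,1/(20q)]$.

\section{Ramp decomposition of fBM}\label{sec:ramp}

Let $I$ range over the dyadic subintervals of the blocks $n\ge1$. For $I$ in block $n$, put $\sz I=(n+1)/|I|$. The ramp $e_I$ is the function with $e_I(0)=0$ and derivative $1_I/|I|$.

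The construction has four parameters: a dyadic length $\ell_*$, an integer $m_*<1/\ell_*$, a large integer $A$, and a small number $r_*>0$. We call $I$ \emph{strong} if it is one of the first $m_*$ intervals of length $\ell_*$ in a block $k^A$, $k\ge1$. All other intervals are \emph{weak}. The weights are
\[
r_I=r_*\quad(I\text{ strong}),\qquad r_I=r_*\sz I^{-A}\quad(I\text{ weak}).
\]

A standard normal vector in $\R^{d+2M+2}$ is the product of its length $\chi$ and an independent uniform direction. The first $d$ coordinates $\eta$ of the direction have density
\[
\varphi=\psi^M/c_\varphi,\qquad \psi(\eta)=(1-|\eta|^2)_+ ,
\]
where $c_\varphi$ is the normalizing constant. Thus $\chi\eta$ is standard normal in $\R^d$. We take independent copies $(\chi_I,\eta_I)$ and put $\varrho_I=r_I\chi_I$.

The \emph{environment} is an i.i.d.\ standard normal sequence $W_1,W_2,\dots$, independent of the $\eta_I$. Some of its terms generate the $\chi_I$, and the others generate the process $V$ below. Define
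\[
K=\max\Bigl\{2,\ \sup_i\,(|W_i|-\log i)\Bigr\}.
\]
A union bound gives $\PP(K>x)\le Ce^{-x^2/2}$.

To simulate $K$, call $i$ a \emph{record-breaker} if $|W_i|>2+\log i$, and let $N$ be the last one ($N=0$ if there is none). Then $\PP(N\le n)=\prod_{i>n}\PP(|W_i|\le2+\log i)$. The factors tend to one faster than any power of $i$. Hence $N$ has moments of all orders, and the product can be computed within $\epsilon$ in $C\epsilon^{-1/4}$ operations. We sample $N$ by inversion, refining each product until its comparison with the uniform variable is decided. By the Cauchy--Schwarz inequality, the expected cost is at most $C\sum_{n\ge0}\PP(N\ge n)^{1/2}<\infty$. Given $N$, the $W_i$ are independent normal or truncated normal variables. We generate the first $N$ of them, which determines $K$, and generate the others when they are first needed.

\begin{theorem}\label{thm:ramp}
Fix $\alpha'\in(\alpha,H)$, $\ell_*$ and $m_*$. If $A$ is large enough and then $r_*$ is small enough, there is a centered Gaussian process $V$, determined by the environment and independent of the $\chi_I$, with the following properties.
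\begin{itemize}
\item[(a)] The process
\begin{equation}\label{dec}
B=V+\sum_I\varrho_I\,\eta_I\,e_I
\end{equation}
is an fBM with index $H$. It equals $V$ on $[0,\infty)$.
\item[(b)] For $n\ge0$ we have $\|V\|_{\alpha',n}\le CK\log(n+2)$. For $n\ge 1$ and any values $|\eta_I|\le1$, the weak terms in \eqref{dec} sum to a function with Lipschitz constant at most $CK/n$ on block $n$. For the strong terms the bound is $CK\log(n+2)$.
\item[(c)] An increment of $V$ inside block $n$ can be computed within $\epsilon$ in $(K(n+1))^C\epsilon^{-\beta}$ operations. The same holds for $B$, also with one $\eta_I$ replaced by zero.
\end{itemize}
\end{theorem}

\begin{proof}
We construct each coordinate separately. Let $\vartheta$ be Meyer's wavelet, with orthonormal basis $(\vartheta_{jk})$. For $h\in\{H,1-H\}$, let $\Psi_h$ be the Schwartz function with Fourier transform $c_h(i\omega)^{-1}|\omega|^{1/2-h}\hat\vartheta(\omega)$. For a suitable constant $c_h$, and i.i.d.\ standard normal $W_{jk}$, the series
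\begin{equation}\label{wav}
B_h(t)=\sum_{j,k\in\mathbb Z}W_{jk}\,2^{-jh}\bigl(\Psi_h(2^jt-k)-\Psi_h(-k)\bigr)
\end{equation}
is an fBM with index $h$ \cite{MST}. We use the same coefficients for both indices.

If $\mathcal D^s$ is the Fourier multiplier $|\omega|^s$, then $B_h(I)=c_h\sum W_{jk}\langle \mathcal D^{1/2-h}1_I,\vartheta_{jk}\rangle$. Parseval's identity gives $\E[B_H(I)B_{1-H}(J)]=c_Hc_{1-H}|I\cap J|$. Therefore
\[
P_I=\frac{B_{1-H}(I)}{c_Hc_{1-H}|I|}\qquad\text{satisfies}\qquad \E[P_IB_H(t)]=e_I(t).
\]
The numbers $\Gamma_{IJ}=r_Ir_J\E[P_IP_J]$ are explicit. The covariance of an fBM with index $1-H$ gives
\begin{equation}\label{gram}
|\Gamma_{IJ}|\le Cr_Ir_J(|I||J|)^{-H}(1+\operatorname{dist}(I,J))^{-2H}.
\end{equation}
For large $A$ it follows that $\sup_I\sum_J|\Gamma_{IJ}|\le Cr_*^2$. We choose $r_*$ so that this is at most $1/2$.

Take further independent standard normal variables $W_I$ and $W_{IJ}=W_{JI}$, and signs with $s_{IJ}s_{JI}\Gamma_{IJ}=-|\Gamma_{IJ}|$ for $I\neq J$. Set
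\begin{equation}\label{xi}
\xi_I=r_IP_I+\Bigl(1-\sum_J|\Gamma_{IJ}|\Bigr)^{1/2}W_I+\sum_{J\ne I}s_{IJ}|\Gamma_{IJ}|^{1/2}W_{IJ},
\qquad V=B_H-\sum_Ir_I\xi_Ie_I .
\end{equation}
The first terms $r_IP_I$ have covariance matrix $\Gamma$. The remaining terms are independent of them and have covariance matrix $\mathrm{Id}-\Gamma$. So the $\xi_I$ are i.i.d.\ standard normal. Also $\E[\xi_IV(t)]=r_Ie_I(t)-r_Ie_I(t)=0$, so $V$ is independent of $(\xi_I)$. Replacing $(\xi_I)$ by the independent copy $(\chi_I\eta_I)$ in $B_H=V+\sum r_I\xi_Ie_I$ does not change the law. This proves (a). Parts (b) and (c) are proved in Appendix \ref{app:noise}.
\end{proof}

\section{Randomized Euler scheme}\label{sec:euler}

A \emph{step} consists of a state $x$, a time interval of length $\ell$, and a noise path $w$ on that interval. It is \emph{$\delta$-small} if
\[
\ell(1+|x|)\le\delta\qquad\text{and}\qquad \ell^\alpha\|w\|_\alpha\le\delta .
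\]
Let $G(a)$ be the final value of the solution that starts at $x$ and is driven by $w$ plus a ramp of height $a\in\R^d$ across the interval. Our goal is to sample $G(\varrho\eta)$ exactly, where $\eta\sim\varphi$ and $0<\varrho\le\delta$.

\subsection{Refinement at scattered places}

Rescale the interval to $[0,1]$, so that $\|w\|_\alpha\le\delta$. Write $X=Y-x$ and $a=\delta\zeta$ with $|\zeta|\le4$. Multiply $b(x+X)$ by a fixed smooth cutoff that equals one for $|X|\le1$. The Euler map of a dyadic interval $J\subset[0,1]$ is
\[
\mu_J(X)=X+g_J(X),\qquad g_J(X)=\ell\, b(x+X)|J|+\sigma(x+X)\bigl(w(J)+\delta\zeta|J|\bigr).
\]
Let $J'$ and $J''$ be the left and right halves of $J$. The effect of splitting $J$ is $D_J=\mu_{J''}\circ\mu_{J'}-\mu_J$.

List the dyadic intervals as $J_1,J_2,\dots$ by decreasing length, and from left to right within each length. Put $a_i=|J_i|^{1+\lambda}$, so that $a_i\asymp i^{-1-\lambda}$. For a finitely supported $z\in[0,1]^{\mathbb N}$, define maps $\Phi_J$ by
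\begin{equation}\label{rec}
\Phi_J=\Phi_{J''}\circ\Phi_{J'}-(1-z_i)D_J\qquad(J=J_i),
\end{equation}
with $\Phi_J=\mu_J$ if $z$ vanishes on all dyadic subintervals of $J$, including $J$. The two rules are consistent. We identify a set of indices with its indicator.

For $z=[2^j-1]$, the map $\Phi_{[0,1]}$ is the Euler scheme with mesh $2^{-j}$. The recursion also lets us switch on a very short interval without refining the rest of the path. For $z=[n]\cup S$, one evaluation visits only $O(n+\sum_{i\in S}\log i)$ intervals.

\begin{lemma}\label{lem:sew}
There are $\delta_0$ and $C$ such that the following holds for every $\delta\le\delta_0$, every $\delta$-small step and every $z$.
\begin{itemize}
\item[(a)] Let $|S|\le q$. Regard $\Phi_J-\mu_J$ as a function of $X$, $\zeta$ and the variables $t_i=a_iz_i$, $i\in S$. Its $C^{q+1}$ norm is at most $C\delta^2|J|^\lambda$. If $S=\emptyset$, the norm is at most $C\delta^2|J|^{1+\theta}$.
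\item[(b)] Suppose that an evaluation of \eqref{rec} visits $m$ intervals, and each $\mu_J$ and $D_J$ is evaluated within $\epsilon$. Then the result is correct within $Cm\epsilon$.
\end{itemize}
\end{lemma}

The Euler scheme converges to the solution as the mesh tends to zero. This is proved in \cite{Dav} for $\alpha>1/2$ and coefficients that are bounded with two derivatives, and it follows from Gronwall's inequality for constant $\sigma$. By Lemma \ref{lem:sew}(a), the solution therefore moves by at most $C\delta|J|^\alpha$ over $J$. Summing over dyadic scales shows that it stays within $C\delta$ of $x$. We reduce $\delta_0$ so that $C\delta_0\le1/2$, and the cutoff then has no effect. We also obtain
\begin{equation}\label{onestep}
\bigl|G(0)-x-\ell b(x)-\sigma(x)w([0,1])\bigr|\le C\delta^2 .
\end{equation}
This yields a pathwise dissipativity bound.

\begin{lemma}\label{lem:lyap}
If $\|w\|_\alpha\le L$ on $[0,1]$ and $L\ge1$, the solution driven by $w$ exists on $[0,1]$ and satisfies $|Y(t)|\le e^{-ct}|Y(0)|+CL^{1/\alpha}$.
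\end{lemma}

\subsection{An unbiased estimator of the density}

Write $\Phi_z(\zeta)$ for $\Phi_{[0,1]}$ evaluated at $X=0$. For a point $y_0$ to be chosen, put
\[
F_z(\eta)=(\varrho\,\sigma(x))^{-1}\bigl(x+\Phi_z(\varrho\eta/\delta)-y_0\bigr),\qquad |\eta|\le4 .
\]
The map $\mu_{[0,1]}$ at $X=0$ is affine in $\zeta$, with derivative $\delta\sigma(x)$. Lemma \ref{lem:sew}(a) thus gives $\|\partial_\eta F_z-\mathrm{Id}\|\le C\delta$. From now on $\delta\le\delta_0$ is fixed so that
\begin{equation}\label{nearid}
\|\partial_\eta F_z-\mathrm{Id}\|\le 1/4 .
\end{equation}
Since $\varrho\le\delta$, the same lemma shows that all derivatives of $F_z$ of orders $1$ to $q+1$, in the variables $\eta$ and $(a_iz_i/\varrho)_{i\in S}$, are bounded by a constant.

Put $s_n=\varrho^{-1}\sum_{i>n}a_i$. Changing one coordinate at a time, we get
\begin{equation}\label{close}
\|F_z-F_{[n]}\|_{C^1}\le Cs_n\qquad\text{whenever }z=1\text{ on }[n].
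\end{equation}
So $F_{[n]}$ converges in $C^1$ to $F_\infty(\eta)=(\varrho\sigma(x))^{-1}(G(\varrho\eta)-y_0)$.

Let $n_j$ be the smallest number of the form $2^m-1$ with $s_{n_j}\le c_12^{-j}$, where $c_1\le1$ is a small constant. Then $n_j\le C(2^j/\varrho)^{1/\lambda}$. We take for $y_0$ an approximation of $x+\Phi_{[n_0]}(0)$ within $c_1\varrho$. If $c_1$ is small enough, then $|F_z(0)|\le1/8$ for $z=\infty$ and for every $z$ that equals $1$ on $[n_0]$. Only such $z$ occur below.

Fix $v$ with $|v|\le2$. By \eqref{nearid}, the map $\eta\mapsto\eta-F_z(\eta)+v$ is a contraction of the ball of radius $3$. Hence $F_z(\eta)=v$ has a unique solution $\eta_z$. Define
\[
Q_z=\frac{\psi(\eta_z)^M}{|\det\partial_\eta F_z(\eta_z)|},\qquad \psi_n=\psi(\eta_{[n]}).
\]
Then $(4/5)^d\psi(\eta_z)^M\le Q_z\le(4/3)^d\psi(\eta_z)^M$. If $\eta\sim\varphi$, then $F_\infty(\eta)$ lies in the ball of radius $2$, and its density at $v$ is $Q_\infty/c_\varphi$.

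For a set $S$ disjoint from $[n]$, define the mixed difference
\[
\nabla_SQ_{[n]}=\sum_{S'\subset S}(-1)^{|S\setminus S'|}Q_{[n]\cup S'} .
\]
The estimator $\hat Q_n$, for $n=n_j$, is constructed as follows. Draw $h$ uniformly from $[q]$. Draw $h$ independent indices from the distribution $p_i=a_i/\sum_{l>n}a_l$, $i>n$; each requires a geometric depth and a uniform position. If two indices coincide, put $\hat Q_n=Q_{[n]}$. Otherwise let $S$ be the set of indices and put
\[
\hat Q_n=Q_{[n]}+\frac{q}{h!\,\prod_{i\in S}p_i}\,\nabla_SQ_{[n(S)]},\qquad
n(S)=\begin{cases}n,&|S|<q,\\ \min S-1,&|S|=q.\end{cases}
\]
A single index has infinite mean. However, the path is refined everywhere only up to the \emph{smallest} of $q$ indices, which has a light tail. This is why the expected cost will be finite.

\begin{theorem}\label{thm:est}
Given the step and $v$, we have $\E\hat Q_n=Q_\infty$. Moreover, for every outcome of the indices,
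\begin{equation}\label{sure}
|\hat Q_n-Q_{[n]}|\le Cs_n(\psi_n+s_n)^{M-1}.
\end{equation}
\end{theorem}

\begin{proof}
Suppose $z=1$ on $[n]$. By \eqref{close}, $\psi(\eta_z)\le\psi_n+Cs_n$. Let $S$ consist of $h\le q$ indices larger than $n$. The function $\psi^M$ is $C^q$. By the implicit function theorem and the derivative bounds on $F_z$, the mixed derivative of $Q_z$ in the variables $(a_iz_i/\varrho)_{i\in S}$ is at most $C\psi(\eta_z)^{M-h}$ in absolute value. Integrating over $z_i\in[0,1]$, $i\in S$, gives
\begin{equation}\label{mixed}
|\nabla_SQ_{[n(S)]}|\le C(\psi_n+s_n)^{M-h}\prod_{i\in S}\frac{a_i}{\varrho}.
\end{equation}
Since $a_i/(\varrho p_i)=s_n$, this proves \eqref{sure}.

For $n'>n$, telescoping gives
\[
Q_{[n']}=Q_{[n]}+\sum_{n<i\le n'}\nabla_{\{i\}}Q_{[i-1]},\qquad
\nabla_SQ_{[\min S-1]}=\nabla_SQ_{[n]}+\sum_{n<i<\min S}\nabla_{S\cup\{i\}}Q_{[i-1]} .
\]
Apply the second identity $q-1$ times in the first, and let $n'\to\infty$. The sums converge absolutely by \eqref{mixed}, so
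\[
Q_\infty=Q_{[n]}+\sum_{1\le|S|\le q,\ \min S>n}\nabla_SQ_{[n(S)]}.
\]
Each set $S$ is drawn with probability $q^{-1}|S|!\prod_{i\in S}p_i$. The right side is therefore $\E\hat Q_n$.
\end{proof}

\subsection{An exact step}

Near the edge of the support, $\hat Q_n$ may be negative. We avoid this by letting $n$ depend on $v$. By \eqref{sure}, there is a constant $C_1$ such that $\psi_n\ge C_1s_n$ implies $|\hat Q_n-Q_{[n]}|\le Q_{[n]}/2$. The mean $Q_\infty$ then satisfies the same bound.

At \emph{level} $j$ we compute a number $\tilde\psi_j$ within $2^{-j}$ of $\psi_{n_j}$. The level is \emph{decisive} if $\tilde\psi_j\ge(C_1+1)2^{-j}$. At a level that is not decisive, Theorem \ref{thm:est} gives $Q_\infty\le C_22^{-jM}$ for a constant $C_2$. Let $\hat Q$ be $\hat Q_{n_j}$ for the first decisive level $j$. If no level is decisive, then $Q_\infty=0$, and we put $\hat Q=0$. In both cases
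\begin{equation}\label{rel}
\E\hat Q=Q_\infty,\qquad Q_\infty/3\le\hat Q\le3Q_\infty\le C_*:=3(4/3)^d .
\end{equation}

The algorithm has an optional input $\nu$, a function of $v$ that can be evaluated in $O(1)$ operations and satisfies $0\le\nu\le Q_\infty/(3c_\varphi)$. By default $\nu=0$.

\begin{algo}[Exact step]\label{alg:step}
Compute $y_0$, and then proceed as follows.
\begin{enumerate}
\item Draw $v$ uniformly from the ball of radius $2$, and $u$ uniformly from $[0,C_*]$. Set $j=0$.
\item If level $j$ is decisive, go to 3. Otherwise, go to 1 if $u>3C_22^{-jM}$, and if not, increase $j$ by one and repeat 2.
\item Draw the indices of $\hat Q_{n_j}$. Approximate $\hat Q_{n_j}$ within $2^{-1},2^{-2},\dots$ until it is decided whether $u<\hat Q_{n_j}-c_\varphi\nu(v)$. If so, return $y_0+\varrho\sigma(x)v$. Otherwise go to 1.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:step}
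The accepted $v$ has density proportional to $Q_\infty/c_\varphi-\nu$. In particular, for $\nu=0$ the output has the law of $G(\varrho\eta)$. If each increment of $w$ can be computed within $\epsilon$ in $P\epsilon^{-\beta}$ operations, where $P\ge1$, then the expected cost is at most $CP\varrho^{-4/\lambda}$.
\end{theorem}

\begin{proof}
An early rejection in line 2 implies $u>3Q_\infty\ge\hat Q$. So a proposal is accepted exactly when $u<\hat Q-c_\varphi\nu(v)$. By \eqref{rel}, this threshold lies in $[0,C_*]$ and has mean $Q_\infty-c_\varphi\nu(v)$. This proves the claim about the law. Since $\int\nu\le1/3$, the acceptance probability is bounded below by a constant. It remains to bound the cost of one proposal.

We compute $\eta_z$ by the contraction iteration and the Jacobian by finite differences. Accuracy $\epsilon$ for $Q_z$ then requires $O(\log(2/\epsilon))$ values of $F_z$, each within $c\epsilon^2$. Suppose the recursion visits $m$ intervals. By Lemma \ref{lem:sew}(b), it suffices to know the increments of $w$ within $c\varrho\epsilon^2/m$. The cost is thus at most $CPm^2\varrho^{-1}\epsilon^{-3\beta}$.

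We have $1/p_i\le Ci^2$. Computing $\hat Q_n$ within $\epsilon$ therefore costs at most
\[
CP\varrho^{-1}\epsilon^{-3\beta}\,m^2\prod_{i\in S}i^{6\beta},\qquad m\le C\Bigl(n(S)+\sum_{i\in S}\log i\Bigr).
\]
A single index exceeds $x\ge n$ with probability at most $C(x/n)^{-\lambda}$. The minimum of $q$ indices does so with probability at most $C(x/n)^{-10}$. Hence $\E m^4\le Cn^4$. Our choice of $\beta$ gives $12\beta<\lambda$ and $12q\beta\le2$, so $\E\prod_{i\in S}i^{12\beta}\le Cn^2$. By the Cauchy--Schwarz inequality, $\E[m^2\prod_{i\in S} i^{6\beta}]\le Cn^3$.

Let $\Delta$ be the distance from $u$ to the threshold. The accuracy needed in line 3 is of order $\min(\Delta,1)$, and level $j$ is reached only if $u\le C2^{-jM}$. The variable $u$ is independent of everything else. Integrating over it first gives
\[
\E_u\bigl[1\{u\le C2^{-jM}\}\,\Delta^{-3\beta}\bigr]\le C2^{-jM/2}.
\]
The expected cost of a proposal, including the $\tilde\psi_j$, is therefore at most
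\[
CP\varrho^{-1}\sum_{j\ge0}2^{-jM/2}(2^j/\varrho)^{3/\lambda}\le CP\varrho^{-4/\lambda},
\]
because $M>10/\lambda$. The cost of $y_0$ obeys the same bound.
\end{proof}

\section{Simulation algorithm}\label{sec:alg}

\subsection{Regeneration}

A ramp that is large compared with the rest of the step can move the state in any direction. Put $\rho=\delta/(32\Lambda)$.

\begin{lemma}\label{lem:minor}
There are $\delta_1\in(0,\delta]$ and $p\in(0,1/3]$ with the following property. If the step is $\delta_1$-small and $\delta/2\le\varrho\le\delta$, then on the ball of radius $4\rho$ around $x$ the density of $G(\varrho\eta)$ is at least $3p$ divided by the volume of a ball of radius $\rho$.
\end{lemma}

\begin{proof}
By \eqref{onestep} we can choose $\delta_1$ so that $|G(0)-x|\le\rho$. Let $|y-x|\le4\rho$, and put $v=(\varrho\sigma(x))^{-1}(y-y_0)$. Then $|v-F_\infty(0)|\le10\Lambda\rho/\delta<3/8$. By \eqref{nearid}, $|\eta_\infty|\le1/2$. The density at $y$ is therefore at least $(3/4)^M(4/5)^d/(c_\varphi(\delta\Lambda)^d)$.
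\end{proof}

Put $\bar x=(1-3\rho/|x|)_+\,x$, with $\bar 0=0$. Under the conditions of Lemma \ref{lem:minor}, we can sample $G(\varrho\eta)$ by a \emph{steering step}. It uses a coin with success probability $p$ and a uniform point $o$ in the ball of radius $\rho$ around $0$. On success, the new state is $\bar x+o$. On failure, we run Algorithm \ref{alg:step} with $\nu$ equal to $p$ times the density of $\bar x+o$, written in the variable $v$.

\emph{Attempt $k$} takes place at the beginning of block $k^A$. To judge whether the environment is favorable, we use
\[
Z_k(w)=\sup_{j\ge0}\frac{\|w\|_{\alpha,k^A+j}}{1+j}.
\]
For an fBM, $\E Z_k$ is finite and depends neither on $k$ nor on $A$. Let $z_0\ge1$ be an upper bound for it. With the constants of Lemma \ref{lem:lyap}, set
\[
R=1+C\sum_{j\ge1}e^{-c(j-1)}\bigl((1+j)(4z_0+2)\bigr)^{1/\alpha},\qquad m_*=\Bigl\lceil\frac R{2\rho}\Bigr\rceil+1 .
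\]
Choose a dyadic $\ell_*$ with $\ell_*(1+R+m_*)\le\delta_1$ and $\ell_*^\alpha(4z_0+2)\le\delta_1$. Finally, choose $A\ge3$ and $r_*$ by Theorem \ref{thm:ramp}. All parameters are now fixed.

In $(Kk)^C$ operations we can compute a number $\hat Z_k$ with $Z_k(V)\le\hat Z_k\le Z_k(V)+1$. Indeed, by Theorem \ref{thm:ramp}(b), the terms with $j>(Kk)^C$ are less than $1/2$. In each remaining block, the bound on the $\alpha'$-H\"older seminorm lets us approximate the $\alpha$-H\"older seminorm on a grid of $(Kk)^C$ points.

For a large constant $C_3$, call attempt $k$ \emph{good} if
\[
k\ge C_3K^2,\qquad \hat Z_k\le4z_0+1,\qquad \delta/2\le\varrho_I\le\delta\ \text{ for its $m_*$ strong intervals }I.
\]
This property depends only on the environment.

\begin{lemma}\label{lem:dom}
Let attempt $k$ be good, and let the $\eta_I$ take any values in the unit ball. On block $k^A$, the sum of $V$ and the weak ramps has $\alpha$-H\"older seminorm at most $4z_0+2$. There is a constant $C_4$ such that a solution started from $x_0$ at a time $-t\le-k^A-C_4\log(2+|x_0|)$ satisfies $|Y(-k^A)|\le R$.
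\end{lemma}

\begin{proof}
We use Theorem \ref{thm:ramp}(b). On every block $n\ge k^A$, the weak ramps contribute at most $CK/n\le1$ to the seminorm. This gives the first claim. A block $k^A+j$ with $j\ge1$ contains strong ramps only if it is block $l^A$ for some $l>k$. In that case $j\ge l$, and they contribute at most $CK\log(l^A+2)\le j$, since $l\ge C_3K^2$. Hence $\|B\|_{\alpha,k^A+j}\le(1+j)(4z_0+2)$ for all $j\ge1$. Iterating Lemma \ref{lem:lyap} gives $|Y(-k^A)|\le e^{-c(t-k^A)}|x_0|+R-1$.
\end{proof}

We now define a random map $\Theta_n$ that carries a state $x$ across block $n$. Each block has its own independent supply of variables $\eta_I$, coins, points $o$, and draws for Algorithm \ref{alg:step}. The same supply is used for every $x$. In a step across an interval $I$, we take $\varrho=\varrho_I$, and $w$ is the noise \eqref{dec} with $\eta_I$ replaced by zero. The variables $\eta_J$ of the other ramps that overlap $I$ are generated when needed and stored.

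\begin{algo}[Crossing block $n$]\label{alg:block}\leavevmode
\begin{enumerate}
\item If $n=k^A$, attempt $k$ is good and $|x|\le R$, cross the $m_*$ strong intervals by steering steps.
\item Let $x'$ be the current state, and let $L=CK\log(n+2)$ bound both $\|B\|_{\alpha,n}$ and the Lipschitz constant of each ramp term, for all values of the $\eta_I$. Let $\ell<\ell_*$ be the largest dyadic length with $\ell(1+|x'|+CL^{1/\alpha})\le\delta$ and $\ell^\alpha L\le\delta$. Cross the rest of the block in steps of length $\ell$, using Algorithm \ref{alg:step} with $\nu=0$.
\end{enumerate}
\end{algo}

Attempt $k$ \emph{regenerates} if it is good and all its $m_*$ coins succeed. Let $\kappa$ be the first such $k$, and put $\tau=\kappa^A$. Let $o_*$ be the point $o$ of the last steering step of attempt $\kappa$.

\begin{algo}[Perfect simulation]\label{alg:main}
The input is $T\in\{1,2,\dots,\infty\}$ and $x_0$.
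\begin{enumerate}
\item Simulate the last record-breaker $N$, and compute $K$.
\item For $k=1,2,\dots$, test whether attempt $k$ regenerates. Stop at $\kappa$.
\item If $T\ge\tau+C_4\log(2+|x_0|)$, start from $o_*$ at time $-\tau+m_*\ell_*$. Finish block $\tau$ by line 2 of Algorithm \ref{alg:block}, and apply $\Theta_{\tau-1},\dots,\Theta_1$. Return the result, which we call $X_\infty$.
\item Otherwise return $\Theta_1\circ\dots\circ\Theta_T(x_0)$.
\end{enumerate}
\end{algo}

\subsection{Proof of algorithm}

\begin{theorem}\label{thm:tail}
With $\gamma=\min\{1,2-2H\}$, we have $\PP(\kappa>n)\le Ce^{-cn^\gamma}$.
\end{theorem}

\begin{proof}
Let $n\ge2$ and $\Sigma(w)=\sum_{n<k\le2n}Z_k(w)$. Then $\E\Sigma(B)\le z_0n$. The variable $\Sigma(B)$ is a supremum of centered Gaussian sums $\sum_kU_k$ of the form
\[
U_k=\frac{\langle u_k,B(I_k)\rangle}{(1+j_k)|I_k|^\alpha},\qquad |u_k|=1,\quad I_k\subset\text{block }k^A+j_k .
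\]
Each $U_k$ has variance at most $(1+j_k)^{-2}$. For $k\ne l$, put $\Delta=|k^A-l^A|\ge 2n$. If $\max(j_k,j_l)\ge\Delta/4$, then $|\E U_kU_l|\le4/\Delta$. Otherwise $\operatorname{dist}(I_k,I_l)\ge\Delta/2$, and the covariance of fBM gives $|\E U_kU_l|\le C\Delta^{2H-2}$. So every such sum has variance at most $Cn^{2-\gamma}$.

The Borell--TIS inequality \cite{AT} states that a Gaussian supremum with maximal variance $s^2$ exceeds its mean by $x$ with probability at most $e^{-x^2/(2s^2)}$. Hence $\PP(\Sigma(B)>2z_0n)\le e^{-cn^\gamma}$. By Anderson's inequality \cite{And}, adding an independent process to a centered Gaussian process cannot increase the probability of a symmetric convex set. In view of \eqref{dec}, the same bound therefore holds for $\Sigma(V)$.

If $\Sigma(V)\le2z_0n$, at least $n/2$ indices $k\in(n,2n]$ satisfy $Z_k(V)\le4z_0$, and hence $\hat Z_k\le4z_0+1$. Consider the event that the strong radii of attempt $k$ lie in $[\delta/2,\delta]$ and all its coins succeed. These events are independent of each other and of $V$, and have a common probability $p_*>0$. Thus
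\[
\PP(\kappa>2n)\le e^{-cn^\gamma}+(1-p_*)^{n/2}+\PP(C_3K^2>n).
\]
The last term is at most $Ce^{-cn}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, except for the cost]
We first check that every step is legitimate. A steering step moves the state by less than one, so $|x|\le R+m_*$ throughout an attempt. By Lemma \ref{lem:dom} and the choice of $\ell_*$, every steering step is $\delta_1$-small. In line 2 of Algorithm \ref{alg:block}, the steps are $\delta$-small by Lemma \ref{lem:lyap}, and $\varrho_I\le\ell L\le\delta$.

Condition on the environment. The $\eta_I$ remain i.i.d.\ with density $\varphi$. The decision to cross $I$ in one step is made without using $\eta_I$. The ramp $e_I$ is constant outside $I$, so $\eta_I$ affects the future only through the state at the end of $I$. By Theorem \ref{thm:step}, that state is sampled from its correct conditional law. Hence $\Theta_n(x)$ has the conditional law of the solution at time $1-n$ started from $x$ at time $-n$. The maps $\Theta_n$ are conditionally independent. Moreover, the output of each step is almost surely of the form $G(\varrho_I\eta)$ with $|\eta|\le1$. So the pathwise bounds of Lemmas \ref{lem:lyap} and \ref{lem:dom} apply to the simulated states.

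For real $t\ge1$, solve \eqref{sde} from $x_0$ at time $-t$ up to time $-\lfloor t\rfloor$, and then apply $\Theta_{\lfloor t\rfloor},\dots,\Theta_1$. Call the result $X_t$. The noise after time $0$ is $V$, which is determined by the environment. By stationarity of the increments of fBM, the solution started from $X_t$ at time $0$ and driven by $V$ has the law of $Y(t+\cdot)$.

Suppose $t\ge\tau+C_4\log(2+|x_0|)$. By Lemma \ref{lem:dom}, the state at time $-\tau$ has norm at most $R$. A successful steering step takes $x$ to a point of norm at most $\max\{|x|-2\rho,\rho\}$. After $m_*-1$ such steps the norm is at most $\rho$, so $\bar x=0$ and the last step lands at $o_*$. Everything afterwards is independent of $t$ and $x_0$. Therefore
\begin{equation}\label{coal}
X_t=X_\infty\qquad\text{almost surely on }\{t\ge\tau+C_4\log(2+|x_0|)\}.
\end{equation}

Let $\Pi$ be the law of the solution started from $X_\infty$ at time $0$ and driven by $V$. By \eqref{coal} and Theorem \ref{thm:tail}, the law of $Y(t+\cdot)$ converges to $\Pi$ in total variation. The convergence holds along all real $t$, so $\Pi$ is shift-invariant. This proves (a), and shows that $X_\infty\sim\pi$. For finite $T$, \eqref{coal} shows that the algorithm returns $X_T$ in both line 3 and line 4, and $X_T$ has the law of $Y(T)$.
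\end{proof}

\subsection{Computational complexity analysis}

\begin{proof}[Proof of the cost bounds in Theorem \ref{main}]
For $T=\infty$ we may take $x_0=0$. Put $\Xi=K\kappa(1+|x_0|)$. By Theorem \ref{thm:tail} and the Gaussian tail of $K$, we have $\E\,\Xi^s\le C_s(1+|x_0|)^s$ for every $s\geq1$.

Line 1 of Algorithm \ref{alg:main} has finite expected cost, and line 2 costs at most $\Xi^C$. Whatever $T$ is, the forward run crosses at most $\tau+C_4\log(2+|x_0|)$ blocks. By Lemma \ref{lem:lyap} and Theorem \ref{thm:ramp}(b), all its states are bounded by $\Xi^C$. So every interval $I$ used as a step has $\sz I\le\Xi^C$, and thus $r_I\ge\Xi^{-C}$.

Condition on the environment and the coins. By Theorems \ref{thm:ramp}(c) and \ref{thm:step}, the expected cost of the step across $I$ is at most $\Xi^C\chi_I^{-4/\lambda}$. The conditional expected cost of the forward run is therefore at most
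\[
\Xi^C\sum_{\sz I\le\Xi^C}\chi_I^{-4/\lambda}\ \le\ \Xi^{C'}\sum_I\sz I^{-3}\chi_I^{-4/\lambda}.
\]
For each integer $m$, at most $m$ intervals have $\sz I=m$. Hence $\sum_I\sz I^{-3}<\infty$. Each $\chi_I$ is the length of a normal vector in dimension $d+2M+2>8/\lambda$, so $\E\chi_I^{-8/\lambda}<\infty$. The last series thus has a finite second moment. The Cauchy--Schwarz inequality bounds the total expected cost by $C(1+|x_0|)^C$.
\end{proof}

\section{$\epsilon$-Strong simulation of the stationary path}\label{sec:path}

The sample $X_\infty$ is generated jointly with the environment, and the environment determines the noise after time $0$. This allows us to continue the path.

\begin{theorem}\label{thm:path}
Let $\gamma_*>1/H$ if $\sigma$ is constant, and $\gamma_*>1/(2H-1)$ otherwise. The parameters $\alpha$ and $\beta$ can be chosen so that the following holds. There is a process $Y\sim\Pi$ with $Y(0)=X_\infty$ such that, for every $\epsilon\in(0,1/4)$, we can simulate a piecewise constant path $\hat Y_\epsilon$ with
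\[
\sup_{0\le t\le1}|Y(t)-\hat Y_\epsilon(t)|\le\epsilon\quad\text{almost surely},
\]
at expected cost $O(\epsilon^{-\gamma_*})$. The tolerance can be reduced later without changing $Y$.
\end{theorem}

\begin{proof}
Choose $\alpha$ and $\beta$ with $(1+2\beta)/\theta\le\gamma_*$. Let $Y$ be the solution from $X_\infty$ driven by $V$. Theorem \ref{thm:ramp}(b) and Lemma \ref{lem:lyap} give $\|V\|_{\alpha,0}\le CK$ and $\sup_{[0,1]}|Y|\le CK^{1/\alpha}$.

Suppose first that $\sigma$ is constant. Run the Euler scheme with mesh $2^{-n}$, using increments of $V$ computed within $2^{-2n}$. By Gronwall's inequality, the uniform error is at most $CK^{1/\alpha}2^{-n\theta}$. Making this less than $\epsilon$ costs at most $K^C\epsilon^{-(1+2\beta)/\theta}$.

In the other case, divide $[0,1]$ into $m\le CK^{1/\alpha}$ steps that are $\delta$-small. In each of them, run the Euler scheme on $2^n$ subintervals, with increments computed within $2^{-2n}$. By Lemma \ref{lem:sew}, each step adds an error of at most $C2^{-n\theta}$ and multiplies the inherited error by at most $C$. Between grid points, $Y$ moves by at most $C2^{-n\alpha}$. The uniform error is thus at most $C^m2^{-n\theta}$, and the cost is at most $K^C(C^m/\epsilon)^{(1+2\beta)/\theta}$. This has mean $O(\epsilon^{-\gamma_*})$, because $1/\alpha<2$ and $K$ has a Gaussian tail.

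In both cases, a smaller tolerance only reveals more terms of the same sequence $(W_i)$.
\end{proof}

\begin{remark}
Let $f$ be any function in $L^2(\pi)$ that can be evaluated at unit cost. By Theorem \ref{main}, averaging independent samples estimates $\int f\,d\pi$ without bias, with mean squared error $\epsilon^2$ at expected cost $O(\epsilon^{-2})$. For bounded $f$, the same holds for $\E f(Y(T))$, uniformly in $T$. In comparison, the multilevel method of \cite{CDN} comes within a logarithmic factor of this cost on a fixed horizon when $H>3/4$.
\end{remark}

\begin{remark}
We have not optimized the constants, and we report no experiments. The regeneration probability $p_*$ given by the proof is extremely small, so the algorithm is not practical in its present form. The method also does not cover nonconstant $\sigma$ with $H\le1/2$. In that range the bounds on the corrections $D_J$ are not summable, and Theorem \ref{thm:est} would need a different argument.
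\end{remark}

\appendix

\section{Proof of Theorem \ref{thm:ramp}(b) and (c)}\label{app:noise}

Give $W_{jk}$ the label $2+|j|+|k|$. Give $W_I$ and the components of $\chi_I$ the label $\sz I$, and give $W_{IJ}$ the label $\sz I+\sz J$. List all these variables as $W_1,W_2,\dots$ by a pairing function, so that the position of each is at most polynomial in its label. Then each variable is bounded by $CK$ times the logarithm of its label. In particular, $\chi_I\le CK\log\sz I$.

\emph{The wavelet series.} Since $\Psi_h$ is a Schwartz function, the sum over $k$ at level $j$ in \eqref{wav} has Lipschitz constant at most
\[
CK(1+|j|)\,2^{j(1-h)}\log(n+2)\qquad\text{on }[-n,1].
\]
For $j\ge0$, its oscillation there is at most $CK(1+j)2^{-jh}\log(n+2)$. Interpolating and summing over $j$ gives $\|B_h\|_{h',n}\le CK\log(n+2)$ for each $h'<h$.

Put $D=K(n+1)/\epsilon$, and fix any $\beta'>0$. The levels with $|j|>C\log D$ contribute less than $\epsilon/2$ to $B_h(t)$. In the other levels, the terms with $k$ farther than $CD^{\beta'/2}$ from both $0$ and $2^jt$ also contribute less than $\epsilon/2$ in total. So $B_h(t)$ can be computed within $\epsilon$ in $CD^{\beta'}$ operations.

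\emph{The variables $\xi_I$.} Let $I$ lie in block $n$. By \eqref{gram}, we have $|\Gamma_{IJ}|^{1/2}\le C\sz J^{(1-A)/2}$ for weak $J$. For strong $J$ in block $l^A$, we have $|\Gamma_{IJ}|^{1/2}\le C(1+|l^A-n|)^{-H}$. At most $m^2$ intervals satisfy $\sz J\le m$. Hence, for large $A$,
\[
\sum_J|\Gamma_{IJ}|^{1/2}\log(\sz I+\sz J)\le C\log\sz I .
\]
Dropping the weak $J$ with $\sz J>m$ and the strong $J$ with $l>m+2n$ changes this sum by at most $Cm^{-AH/4}\log\sz I$. Also $r_I/|I|\le C$. It follows from \eqref{xi} that $|\xi_I|\le CK\log\sz I$, and that $\xi_I$ can be computed within $\epsilon$ in
\[
(Kn)^C\bigl(\log\sz I/\epsilon\bigr)^{8/(AH)+\beta'}
\]
operations.

\emph{The sums of ramps.} In both \eqref{dec} and \eqref{xi}, the coefficient of $e_I$ is at most $CKr_I\log\sz I$. Intervals of equal length do not overlap. So on block $n$, the weak ramps of length $2^{-j}$ have joint Lipschitz constant at most $CK((n+1)2^j)^{2-A}$. The strong ramps have joint Lipschitz constant at most $CK\log(n+2)$. Summing over $j$ proves (b).

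To compute an increment within $\epsilon$, we need only the lengths $2^{-j}$ with $2^j\le C(K/\epsilon)^{1/(A-2)}$. A block contains at most $C(K/\epsilon)^{1/(A-2)}$ such intervals, and each coefficient is needed within $\epsilon$ divided by this number. The total exponent of $1/\epsilon$ in the cost is $O(\beta'+1/(AH))$. It is less than $\beta$ when $\beta'$ is small and $A$ is large. This proves (c). \qed

\section{Proof of Lemma \ref{lem:sew}}

Let $\|\cdot\|$ be the $C^{q+1}$ norm in the variables $(X,\zeta,(t_i)_{i\in S})$, and let $\|\cdot\|_+$ be the $C^{q+2}$ norm. Compositions act on $X$ only. For $\|h\|,\|\tilde h\|\le1$, the chain rule gives
\begin{align}
\|f\circ(\mathrm{id}+h)\|&\le(1+C\|h\|)\|f\|,\label{c1}\\
\|f\circ(\mathrm{id}+h)-f\circ(\mathrm{id}+\tilde h)\|&\le C\|f\|_+\|h-\tilde h\|.\label{c2}
\end{align}
Since the step is $\delta$-small, $\|g_J\|_+\le C\delta|J|^\alpha$. Since $g_J=g_{J'}+g_{J''}$, we have $D_J=g_{J''}\circ(\mathrm{id}+g_{J'})-g_{J''}$. So \eqref{c2} gives $\|D_J\|\le C\delta^2|J|^{2\alpha}$. If $\sigma$ is constant, only the drift part of $g_{J''}$ contributes to $D_J$, and that part has norm at most $C\delta|J|$. In both cases
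\[
\|D_J\|\le C\delta^2|J|^{1+\theta}.
\]
For $J=J_i$, put $d_J=\|z_iD_J\|$. If $i\notin S$, then $d_J\le C\delta^2|J|^{1+\theta}$. If $i\in S$, then $z_i=t_i/a_i$ and $d_J\le C\delta^2|J|^\lambda$. Summing over the dyadic subintervals of $J$ gives
\begin{equation}\label{dsum}
\sum_{I\subset J}d_I\le C\delta^2\bigl(|J|^{1+\theta}+|S|\,|J|^\lambda\bigr).
\end{equation}

Let $E_J=\Phi_J-\mu_J$. By \eqref{rec},
\[
E_J=E_{J''}\circ\Phi_{J'}+E_{J'}+\bigl(g_{J''}\circ\Phi_{J'}-g_{J''}\circ\mu_{J'}\bigr)+z_iD_J .
\]
We show by induction from short to long intervals that $\|E_J\|\le\delta|J|^\lambda$. For very short intervals, $E_J=0$. Suppose the claim holds for all proper dyadic subintervals of $J$. Then \eqref{c1} and \eqref{c2} give, for $J$ and for each of these subintervals,
\[
\|E_J\|\le(1+C\delta|J|^\lambda)\bigl(\|E_{J'}\|+\|E_{J''}\|\bigr)+d_J .
\]
The product $\prod_{j\ge0}(1+C2^{-j\lambda})$ is finite. Iterating the inequality therefore yields $\|E_J\|\le C\sum_{I\subset J}d_I$, with a constant independent of $\delta$ and $J$. By \eqref{dsum}, this is at most $\delta|J|^\lambda$ once $\delta_0$ is small. The induction is complete, and the same bound proves (a).

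For (b), let $\epsilon_J$ be the largest error in the computed value of $\Phi_J$. By (a), the map $\Phi_{J''}$ is Lipschitz in $X$ with constant $1+C|J|^\lambda$. Hence $\epsilon_J\le\epsilon_{J''}+(1+C|J|^\lambda)\epsilon_{J'}+\epsilon$. Iterating over the $m$ visited intervals, and using the same finite product, proves (b). \qed

\section{Proof of Lemma \ref{lem:lyap}}

Extend $w$ by a constant after time $1$. Choose $R_0\ge1$ such that $\langle x,b(x)\rangle\le-c_0|x|^2/2$ for $|x|\ge R_0$. For a small constant $\delta'\le\delta_0$, put $R_L=\max\{R_0,(L/\delta'^2)^{1/\alpha}\}$. From a state $x$, take a step of length
\[
\ell=\frac{\delta'}{1+\max\{|x|,R_L\}} .
\]
Then $\ell^\alpha L\le\delta'^2$. The step is $\delta'$-small, so the solution exists on it and stays within distance one of $x$.

Suppose $|x|\ge R_L$. By \eqref{onestep}, the new state is $x+\ell b(x)+O(\delta'^2)$. Since $|b(x)|\le C(1+|x|)$,
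\[
|x+\ell b(x)|\le|x|+\frac{2\ell\langle x,b(x)\rangle+\ell^2|b(x)|^2}{2|x|}\le|x|-\frac{c_0}2\,\ell|x|+C\delta'^2 .
\]
Here $\ell|x|\ge\delta'/2$. So for small $\delta'$, the new state has norm at most $(1-c_0\ell/4)|x|$. If instead $|x|<R_L$, the new state has norm at most $R_L+1$.

By induction, $|Y(t)|\le\max\{e^{-c_0t/4}|Y(0)|,\,R_L+1\}$ at the endpoints of the steps. In particular the step lengths are bounded below, and finitely many steps cover $[0,1]$. Inside a step, both $|Y(t)|$ and this bound change by at most a constant. Since $R_L\le CL^{1/\alpha}$, the lemma follows. \qed

\end{document}
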